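\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{palatino}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\de}{\,\mathrm d}
\newcommand{\dd}{\mathrm d}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\ft}{\mathfrak t}
\newcommand{\wG}{\widetilde\Gamma}
\DeclarePairedDelimiter\scal{\langle}{\rangle}

\begin{document}

\title{A finite-dimensional proof of the uniqueness of nondegenerate blowups\\
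for the motion by curvature of networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Pluda and Pozzetta that a compact
nondegenerate blowup of a planar network moving by curvature is unique. Comparing each
edge with a solution of the shrinker ODE reduces the problem to the classical
\L ojasiewicz inequality for one explicit function of finitely many variables.
\end{abstract}

\section{Introduction}

A regular network is an embedding $\Gamma:G\to\R^2$ of a finite graph whose edges meet
in threes at angles of $\frac23\pi$. A family $\Gamma_t$ of such networks moves by
curvature if the normal velocity of every edge is its curvature. We refer to
\cite{BR,MNT,MNPS,GMP} for the existence theory of this flow and for the analysis of its
singularities.

A singularity at a point $x_0$ and time $T$ is studied through the rescaled motion
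\begin{equation}\label{eq:Rescaled}
\wG_\ft\eqdef\frac{\Gamma_t-x_0}{\sqrt{2(T-t)}},\qquad \ft\eqdef-\tfrac12\log(T-t),
\end{equation}
whose limits along sequences $\ft_n\to+\infty$ are called blowups. The uniqueness problem
asks whether all sequences give the same limit. For the mean curvature flow, positive
answers were given by Schulze \cite{Schulze} for compact blowups, by Colding and Minicozzi
\cite{CM} for cylinders, and by Chodosh and Schulze \cite{CS} for asymptotically conical
blowups. For networks, Pluda and Pozzetta obtained the following result. The terminology
is fixed in Section~\ref{sec:Preliminaries}.

\begin{teo}[{\cite[Theorem 1.1]{PP}}]\label{thm:Uniqueness}
Let $G$ be a graph without endpoints and let $\Gamma_t:G\to\R^2$, $t\in[0,T)$, be a motion
by curvature with $T<+\infty$. Suppose that it has a nondegenerate blowup
$\Gamma_*:G\to\R^2$ at $x_0\in\R^2$ and time $T$. Then it has no other blowup at $x_0$ and
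time $T$. In fact, up to reparametrization:
\begin{enumerate}
\item $\wG_\ft\to\Gamma_*$ smoothly as $\ft\to+\infty$;
\item for every sequence $\mu_j\to+\infty$, the flows
$\Gamma^{\mu_j}_t\eqdef\mu_j\big(\Gamma_{T+t/\mu_j^2}-x_0\big)$ converge to the
homothetically shrinking motion by curvature $\sqrt{-2t}\,\Gamma_*$, $t<0$, locally
smoothly in space-time.
\end{enumerate}
\end{teo}

The rescaled motion is a gradient flow of the Gaussian energy
\[
\G(\Gamma)\eqdef\int_\Gamma\rho\de s,\qquad \rho(y)\eqdef e^{-|y|^2/2},
\]
and the proof in \cite{PP} follows the method of Simon \cite{Simon}. Networks near
$\Gamma_*$ are written as graphs over $\Gamma_*$, with tangential components adapted to the
junctions as in \cite{PPmin}. The energy is shown to be analytic on a Hilbert space of
such graphs, with a Fredholm second variation, and an abstract \L ojasiewicz--Simon theorem
is applied. Higher order estimates and interpolation then keep the flow inside the graph
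neighborhood. The same scheme was recently used for closed curves on analytic surfaces
in \cite{HSS}.

The proof given here needs none of these steps. From the initial point of each edge, in
the direction of the edge, we shoot a solution of the shrinker ODE of the same length. We
add up the Gaussian energies of these arcs, each corrected by a term linear in the amount
by which the arc misses the next junction. This gives an analytic function $F$ of the
junction positions, initial angles and lengths. If $\eta$ denotes the $L^1$-norm of the
normal velocity, Gronwall's lemma yields
\[
|\G-F|\le C\eta^2,\qquad |\nabla F|\le C\eta .
\]
Hence $\G$ inherits the classical \L ojasiewicz inequality from $F$. The resulting
inequality does not require the network to be near a shrinker. Therefore the only quantity
to be controlled along the flow is the total length, and the length measures converge
without any use of parabolic estimates. This part also applies to compact blowups with
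collapsed or overlapping edges, which are not covered by \cite{PP}, see
Proposition~\ref{prop:Measures}. In the nondegenerate case, a count of the edges and the
standard curvature estimates for the flow turn this into smooth convergence.

Replacing curves by finitely many geodesic arcs, here for the metric $\rho^2|\dd y|^2$, is
an old idea of Morse theory \cite[\S16]{Milnor}, and our correction term is analogous to the
coupling terms in Chaperon's generating functions \cite{Chaperon}. The passage from a
gradient inequality to integrability of the velocity is \L ojasiewicz's argument
\cite{Loj}, used also in \cite{Simon,Schulze,PP}. Apart from basic ODE theory, we quote two
results: the \L ojasiewicz inequality in $\R^d$ (Theorem~\ref{thm:Loja}) and the short time
curvature estimates (Theorem~\ref{thm:Smoothing}). The proof in \cite{PP} also rests on the
former, through the abstract theorem, and on estimates of the latter kind.

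\bigskip
\noindent\textbf{Organization.} Section~\ref{sec:Preliminaries} contains the definitions and
the standard facts on the flow. Section~\ref{sec:Blowups} establishes the gradient
inequality, Corollary~\ref{cor:Loja}, and deduces Theorem~\ref{thm:Uniqueness} from it.

\section{Preliminaries}\label{sec:Preliminaries}

\subsection{Networks}

Along an immersed plane curve $\gamma$ we write $s$ for arclength, $\tau=\partial_s\gamma$
for the tangent, $\nu$ for the counterclockwise rotation of $\tau$ by $\frac\pi2$, and
$k=\scal{\partial_s\tau,\nu}$ for the curvature. We set
\[
\phi\eqdef k+\scal{\gamma,\nu},
\]
so that $\phi=0$ is the shrinker equation.

Throughout, $G$ is a \emph{graph without endpoints}: a finite connected graph with edges
$E^1,\dots,E^N$, each a copy of $[0,1]$, in which every vertex belongs to exactly three
edge ends, of three distinct edges. The vertices are called \emph{junctions} and form the
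set $J$. The edge $E^i$ runs from $a_i\in J$ to $b_i\in J$.

\begin{defn}
A \emph{network} is a continuous map $\Gamma:G\to\R^2$ such that each
$\gamma^i\eqdef\Gamma|_{E^i}$ is a $C^1$ immersion or a constant. The \emph{inner tangents}
of an immersed edge are $\tau$ at its initial point and $-\tau$ at its final point. A
network is \emph{regular} if it is an embedding and the three inner tangents at each
junction add up to zero, that is, form angles of $\frac23\pi$.
\end{defn}

Smoothness and convergence of networks are understood on each closed edge. Unless we use
arclength, \emph{edges are parametrized on $[0,1]$ with constant speed}. This is no
restriction, because passing to constant speed preserves $C^1$ convergence of networks, as
well as the smoothness and the normal velocity of a flow. We write
$\int_\Gamma=\sum_i\int_{\gamma^i}$ and
\[
L(\Gamma)\eqdef\int_\Gamma\dd s,\qquad \eta(\Gamma)\eqdef\int_\Gamma|\phi|\de s .
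\]
The \emph{length measure} of $\Gamma$ is the measure $\psi\mapsto\int_\Gamma\psi\de s$ on
$\R^2$. A curve or a network is \emph{$R$-bounded} if it has length at most $R$ and lies in
the closed ball $\overline B_R$ centered at the origin.

\subsection{Motion by curvature and blowups}

\begin{defn}
A \emph{motion by curvature} is a smooth family of regular networks $\Gamma_t:G\to\R^2$,
$t\in[0,T)$, with $\scal{\partial_t\gamma^i_t,\nu}=k$ on every edge. A regular network
$\Gamma_*:G\to\R^2$ is a \emph{nondegenerate blowup} at $x_0$ and time $T$ if the rescaled
motion \eqref{eq:Rescaled} satisfies $\wG_{\ft_n}\to\Gamma_*$ in $C^1$ for some sequence
$\ft_n\to+\infty$.
\end{defn}

The definition in \cite{PP} also includes convergence in $H^2$, which we do not need.

By \eqref{eq:Rescaled}, the normal velocity of $\wG_\ft$ is $\phi$. The parabolic rescalings
$\Gamma^\mu_t=\mu(\Gamma_{T+t/\mu^2}-x_0)$ are motions by curvature, and
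\begin{equation}\label{eq:Parabolic}
\Gamma^\mu_t=\sqrt{-2t}\;\wG_{\log(\mu/\sqrt{-t})}.
\end{equation}

Let $V=\partial_\ft\wG_\ft$ and $\psi\in C^1(\R^2)$. The derivative of
$\int_{\wG_\ft}\psi\de s$ is
$\int_{\wG_\ft}\big(\scal{\nabla\psi,V}+\psi\scal{\tau,\partial_sV}\big)\de s$. Integrate
the second term by parts. The boundary terms cancel, since at a junction the three edges
share the value of $\psi V$ and their inner tangents add up to zero. The integrand becomes
$(\scal{\nabla\psi,\nu}-\psi k)\phi$, that is,
\begin{equation}\label{eq:Evolution}
\frac{\dd}{\dd\ft}\int_{\wG_\ft}\psi\de s
=\int_{\wG_\ft}\Big(\scal{\nabla\psi+\psi\gamma,\nu}\,\phi-\psi\,\phi^2\Big)\de s ,
\end{equation}
where $\gamma$ is the position vector. For $\psi=\rho$ this is Huisken's monotonicity
formula \cite{Huisken}, in its version for networks \cite{MNT,MNPS}:
\begin{equation}\label{eq:Monotonicity}
\frac{\dd}{\dd\ft}\G(\wG_\ft)=-\int_{\wG_\ft}\rho\,\phi^2\de s .
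\end{equation}

The following standard estimate was proved for triods in \cite[Section 3]{MNT} and for
general networks in the section ``Integral estimates'' of \cite{MNPS}; see also
\cite[Section 5]{MNP}. Its statement does not depend on the parametrization of the flow. We
use it only after the limit has been shown to be unique as a measure.

\begin{teo}[Short time curvature estimates]\label{thm:Smoothing}
For every $M>0$ there is $T_M>0$, depending only on $M$ and $G$, with the following
property. Let $\Gamma_t:G\to\R^2$, $t\in[0,T)$, be a motion by curvature such that
$\int_{\Gamma_0}k^2\de s\le M$ and all edges of $\Gamma_0$ have length at least $1/M$. Then
for all $j\ge0$ and $\eps>0$ we have $|\partial_s^jk|\le C(G,M,j,\eps)$ at all times
$t\in[\eps,T_M]$ with $t<T$.
\end{teo}

\section{Uniqueness of blowups}\label{sec:Blowups}

\subsection{\L ojasiewicz inequality for \texorpdfstring{$\G$}{G}}

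We start from the classical inequality, see \cite{Loj} or \cite[Section 6]{BM}.

\begin{teo}[\L ojasiewicz]\label{thm:Loja}
Let $F:\R^d\to\R$ be real analytic and let $z_0\in\R^d$. There are $\theta\in(0,\frac12]$
and $C>0$ such that $|F(z)-F(z_0)|^{1-\theta}\le C|\nabla F(z)|$ for all $z$ in a
neighborhood of $z_0$.
\end{teo}

Let $u(\beta)\eqdef(\cos\beta,\sin\beta)$ and $u^\perp(\beta)\eqdef(-\sin\beta,\cos\beta)$.
For $p\in\R^2$ and $\alpha\in\R$, let $\sigma$ be the unit speed curve with $\phi=0$ that
leaves $p$ in the direction $u(\alpha)$:
\begin{equation}\label{eq:ODE}
\sigma'=u(\beta),\qquad \beta'=-\scal{\sigma,u^\perp(\beta)},\qquad
\sigma(0)=p,\quad\beta(0)=\alpha .
\end{equation}
It is defined for all $s\in\R$, because $|\sigma'|=1$ and $|\beta'|\le|\sigma|$. Its
momentum $P\eqdef\rho(\sigma)\sigma'$ satisfies
\begin{equation}\label{eq:Momentum}
P'=-\rho(\sigma)\big(\scal{\sigma,u}u+\scal{\sigma,u^\perp}u^\perp\big)=\nabla\rho(\sigma).
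\end{equation}
For $(p,q,\alpha,\ell)\in\R^2\times\R^2\times\R\times\R$ we define
\begin{equation}\label{eq:Deff}
f(p,q,\alpha,\ell)\eqdef\int_0^\ell\rho(\sigma)\de s+\scal{P(\ell),\,q-\sigma(\ell)} .
\end{equation}
Solutions of an analytic ODE are jointly analytic in time and initial data, so $f$ is real
analytic on $\R^6$.

\begin{lemma}\label{lem:Edge}
Let $\gamma:[0,\ell]\to\R^2$ be a smooth $R$-bounded curve from $p$ to $q$, parametrized by
arclength, with $\tau(0)=u(\alpha)$ and $\alpha\in[0,2\pi]$. Let
$\eta=\int_\gamma|\phi|\de s$. Then at the point $(p,q,\alpha,\ell)$ we have
\begin{align}
f&=\int_\gamma\rho\de s+O(\eta^2),\label{eq:Value}\\
\dd f&=\rho(q)\scal{\tau(\ell),\dd q}-\rho(p)\scal{\tau(0),\dd p}+O(\eta),\label{eq:Diff}
\end{align}
with implied constants depending only on $R$.
\end{lemma}

\begin{proof}
The curve $\gamma$ and its tangent angle solve \eqref{eq:ODE} with $\phi$ added to the right
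hand side of the second equation. The vector field in \eqref{eq:ODE} is Lipschitz on
$\overline B_{2R}\times\R$, where both solutions stay for $s\in[0,\ell]$. By Gronwall's
lemma, $w\eqdef\gamma-\sigma$ satisfies
\begin{equation}\label{eq:Gronwall}
|w|+|w'|\le C(R)\,\eta\qquad\text{on }[0,\ell].
\end{equation}

Since $w(0)=0$, the last term of \eqref{eq:Deff} equals $\int_0^\ell\scal{P,w}'\de s$. Since
$|\sigma'+w'|=|\sigma'|=1$, we have $\scal{\sigma',w'}=-\frac12|w'|^2$. Together with
\eqref{eq:Momentum}, this gives
\[
\int_\gamma\rho\de s-f=\int_0^\ell\Big(\rho(\sigma+w)-\rho(\sigma)-\scal{\nabla\rho(\sigma),w}
+\tfrac12\rho(\sigma)|w'|^2\Big)\de s .
\]
Now \eqref{eq:Value} follows from Taylor's formula and \eqref{eq:Gronwall}.

Next, let $\partial$ be the derivative with respect to $\alpha$ or to a component of $p$.
From $|\sigma'|\equiv1$ we get $\scal{P,\partial\sigma'}=0$, so
$\partial(\rho(\sigma))=\scal{P,\partial\sigma}'$ by \eqref{eq:Momentum}. The derivative of
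$\int_0^\ell\rho(\sigma)\de s$ with respect to $\ell$ is
$\rho(\sigma(\ell))=\scal{P(\ell),\sigma'(\ell)}$. Regarding $\sigma(\ell)$ and $P(\ell)$ as
functions of $(p,\alpha,\ell)$, we thus have
\[
\dd\int_0^\ell\rho(\sigma)\de s=\scal{P(\ell),\dd[\sigma(\ell)]}-\scal{P(0),\dd p}.
\]
When we differentiate \eqref{eq:Deff}, the terms with $\dd[\sigma(\ell)]$ cancel, leaving
\[
\dd f=\scal{P(\ell),\dd q}-\scal{P(0),\dd p}+\scal{q-\sigma(\ell),\dd[P(\ell)]}.
\]
Here $P(0)=\rho(p)\tau(0)$. By \eqref{eq:Gronwall}, $P(\ell)=\rho(q)\tau(\ell)+O(\eta)$ and
$q-\sigma(\ell)=O(\eta)$. Finally, $\dd[P(\ell)]$ is bounded on the compact set
$\overline B_R\times[0,2\pi]\times[0,R]$. This proves \eqref{eq:Diff}.
\end{proof}

\begin{cor}[\L ojasiewicz inequality for bounded networks]\label{cor:Loja}
Given $G$, $R>0$ and $c\in\R$, there are $\theta\in(0,\frac12]$ and $\delta,C>0$ such that
every smooth $R$-bounded regular network $\Gamma:G\to\R^2$ with $|\G(\Gamma)-c|\le\delta$
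satisfies
\begin{equation}\label{eq:Loja}
|\G(\Gamma)-c|^{1-\theta}\le C\,\eta(\Gamma).
\end{equation}
\end{cor}

\begin{proof}
For $z=\big((v_m)_{m\in J},(\alpha_i,\ell_i)_{i=1}^N\big)\in(\R^2)^J\times\R^{2N}$ consider
the analytic function
\[
F(z)\eqdef\sum_{i=1}^Nf(v_{a_i},v_{b_i},\alpha_i,\ell_i).
\]
The junction positions of $\Gamma$ and the initial angles and lengths of its edges form a
point $z_\Gamma$ of the compact set
$K\eqdef(\overline B_R)^J\times([0,2\pi]\times[0,R])^N$. Sum \eqref{eq:Value} and
\eqref{eq:Diff} over the edges. In the sum of the explicit terms of \eqref{eq:Diff}, the
coefficient of $\dd v_m$ is $-\rho(v_m)$ times the sum of the inner tangents at $m$, which
is zero. Hence
\begin{equation}\label{eq:Reduction}
|\G(\Gamma)-F(z_\Gamma)|\le C\eta(\Gamma)^2,\qquad|\nabla F(z_\Gamma)|\le C\eta(\Gamma).
\end{equation}

Cover $K\cap\{F=c\}$ by finitely many open neighborhoods as in Theorem~\ref{thm:Loja}, and
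let $\theta$ be the least of their exponents (or $\frac12$ if this set is empty). On the
rest of $K$ the function $|F-c|$ is bounded away from zero. So for some
$\delta\in(0,\frac12)$,
\begin{equation}\label{eq:LojaF}
|F-c|^{1-\theta}\le C|\nabla F|\qquad\text{on }K\cap\{|F-c|\le2\delta\}.
\end{equation}

Suppose that $g\eqdef|\G(\Gamma)-c|\le\delta$. If $|\G(\Gamma)-F(z_\Gamma)|\ge g/2$, the
first inequality in \eqref{eq:Reduction} gives $g^{1-\theta}\le g^{1/2}\le C\eta(\Gamma)$.
Otherwise $g/2\le|F(z_\Gamma)-c|\le2\delta$, and \eqref{eq:Loja} follows from
\eqref{eq:LojaF} and the second inequality in \eqref{eq:Reduction}.
\end{proof}

\subsection{Convergence of the rescaled motion by curvature}

We first prove that the length measures converge. Here the limit need not be regular.

\begin{prop}\label{prop:Measures}
Let $\wG_\ft$ be a rescaled motion by curvature. Suppose that $\wG_{\ft_n}$ converges in
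$C^1$ to a nonconstant network $\Gamma_*:G\to\R^2$ for some sequence $\ft_n\to+\infty$. Then
there is $R$ such that $\wG_\ft$ is $R$-bounded for all large $\ft$, and the length measure
of $\wG_\ft$ converges weakly to that of $\Gamma_*$ as $\ft\to+\infty$.
\end{prop}

\begin{proof}
Let $c\eqdef\G(\Gamma_*)>0$ and $\Lambda\eqdef L(\Gamma_*)+1$. Write $L=L(\wG_\ft)$,
$\eta=\eta(\wG_\ft)$ and $g=\G(\wG_\ft)-c$. By \eqref{eq:Monotonicity}, $g$ is nonincreasing
and tends to $0$.

Consider a time at which $L\le\Lambda$. The distance $r$ of $\wG_\ft$ from the origin
satisfies $c\le\G(\wG_\ft)\le\Lambda e^{-r^2/2}$. Being connected, $\wG_\ft$ is then
$R$-bounded with $R\eqdef\Lambda+\sqrt{2\log(\Lambda/c)}$. Let $\theta$ be given by
Corollary~\ref{cor:Loja} for these $R$ and $c$. If the time is large enough, the corollary
gives $g^{1-\theta}\le C\eta$, while \eqref{eq:Monotonicity} and the Cauchy--Schwarz
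inequality give $\eta^2\le-\Lambda e^{R^2/2}g'$. If $g$ is always positive, we conclude
that there is a constant $C_1$ with
\begin{equation}\label{eq:Speed}
\eta\le-C_1\,(g^\theta)'\qquad\text{at all large times at which }L\le\Lambda .
\end{equation}
Otherwise $g$ and $\phi$ vanish identically from some time on, and \eqref{eq:Speed} holds
trivially.

At the times in \eqref{eq:Speed}, formula \eqref{eq:Evolution} with $\psi=1$ gives
$L'\le R\eta$, and so
\[
\big(L+RC_1g^\theta\big)'\le0 .
\]
For large $n$ we have $L+RC_1g^\theta<\Lambda$ at time $\ft_n$. Hence $L$ cannot reach
$\Lambda$ afterwards. Thus $\wG_\ft$ is $R$-bounded and \eqref{eq:Speed} applies for all
large $\ft$.

Now let $\psi\in C^1(\R^2)$ be nonnegative. By \eqref{eq:Evolution}, the derivative of
$\int_{\wG_\ft}\psi\de s$ is at most $C_\psi\eta$ for large $\ft$. So
$\int_{\wG_\ft}\psi\de s+C_\psi C_1g^\theta$ is nonnegative and eventually nonincreasing, and
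it has a limit. Along the times $\ft_n$ we see that the limit is
$\int_{\Gamma_*}\psi\de s$. Since $g\to0$, and such functions $\psi$ span a dense subspace
of $C^0(\overline B_R)$, the proof is complete.
\end{proof}

A \emph{relabelling} of $\Gamma_*$ is a network on $G$ whose edges are those of $\Gamma_*$,
up to order and orientation. There are finitely many relabellings.

\begin{lemma}\label{lem:Counting}
If a network $\Gamma:G\to\R^2$ has the same length measure as a regular network
$\Gamma_*:G\to\R^2$, then $\Gamma$ is a relabelling of $\Gamma_*$.
\end{lemma}

\begin{proof}
Comparing supports, we see that the union of the nonconstant edges of $\Gamma$ is
$\Gamma_*(G)$. Such an edge cannot pass through a junction of $\Gamma_*$ at a parameter
$x\in(0,1)$. Indeed, both $\tau(x)$ and $-\tau(x)$ would then be inner tangents of
$\Gamma_*$ at that junction, whereas no two of these are opposite. So each nonconstant edge
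of $\Gamma$ lies in a single edge of $\Gamma_*$.

The $N$ edges of $\Gamma_*$ are covered in this way by at most $N$ curves. Therefore no edge
of $\Gamma$ is constant, and each edge of $\Gamma_*$ is the image of exactly one edge of
$\Gamma$. Finally, an embedded arc has only two $C^1$ parametrizations on $[0,1]$ with
constant speed, one for each orientation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Uniqueness}]
We consider only times so large that $\wG_\ft$ is $R$-bounded, with $R$ as in
Proposition~\ref{prop:Measures}. On an edge of length $\ell$ we have
$\partial_x^j\gamma=\ell^j\partial_s^j\gamma$, and in particular
$\int_0^1|\partial_x^2\gamma|^2\de x=\ell^3\int_\gamma k^2\de s$. The compact embedding
$H^2(0,1)\subset C^1([0,1])$, Proposition~\ref{prop:Measures} and Lemma~\ref{lem:Counting}
therefore imply:
\begin{itemize}
\item[$(*)$] every diverging sequence of times along which $\int_{\wG_\ft}k^2\de s$ is
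bounded has a subsequence along which $\wG_\ft$ converges in $C^1$ to a relabelling of
$\Gamma_*$.
\end{itemize}

\emph{Uniform bounds.} Call a time \emph{good} if $\int_{\wG_\ft}\phi^2\de s\le1$. By
\eqref{eq:Monotonicity}, and since $\rho\ge e^{-R^2/2}$ on $\wG_\ft$, the remaining times
form a set of finite measure. At good times $\int_{\wG_\ft}k^2\de s\le2+2R^3$. So by $(*)$
there is $M$ such that, at all large good times, $\int_{\wG_\ft}k^2\de s\le M$ and every
edge has length at least $1/M$.

Let $h\eqdef T_M/2$, with $T_M$ as in Theorem~\ref{thm:Smoothing}. For every large $\ft$
there is a good time $\ft-r$ with $r\in[h,2h]$. Take $\mu=e^{\ft-r}/\sqrt2$. By
\eqref{eq:Parabolic}, the motion by curvature $\Gamma^\mu_t$ equals $\wG_{\ft-r}$ at
$t=-\frac12$, and it equals $e^{-r}\wG_\ft$ after a further time
\[
\tfrac12(1-e^{-2r})\in\big[\tfrac12(1-e^{-2h}),\,T_M\big].
\]
Theorem~\ref{thm:Smoothing} thus bounds each $\partial_s^jk$ on $\wG_\ft$ independently of
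$\ft$. Hence $\wG_\ft$ is bounded in every $C^j$ as $\ft\to+\infty$.

\emph{Proof of item 1.} Now $(*)$ applies to every diverging sequence, so the $C^1$
distance from $\wG_\ft$ to the finite set of relabellings tends to zero. Since $\wG_\ft$ is
continuous in $\ft$, it converges to a single relabelling, which is $\Gamma_*$ because
$\wG_{\ft_n}\to\Gamma_*$. By the uniform bounds, the convergence holds in every $C^j$. In
particular there is no other blowup. Moreover $\phi=0$ on $\Gamma_*$ by
\eqref{eq:Monotonicity}, which means that $\sqrt{-2t}\,\Gamma_*$ moves by curvature.

\emph{Proof of item 2.} By \eqref{eq:Parabolic} and item 1, it suffices to show that
$\partial_\ft^m\wG_\ft\to0$ in every $C^j$ for each $m\ge1$. On an edge of length $\ell$
write $\partial_\ft\gamma=\phi\nu+\lambda\tau$. At a junction the three normals satisfy
$\sum\nu^i\otimes\nu^i=\frac32\mathrm{Id}$, so the junction has velocity
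$\frac23\sum\phi^i\nu^i$. This determines $\lambda(0)$ and $\lambda(1)$. Since
$\partial_\ft|\partial_x\gamma|=\partial_x\lambda-\ell k\phi$ does not depend on $x$, we get
\[
\lambda(x)=(1-x)\lambda(0)+x\lambda(1)
+\ell\Big(\int_0^xk\phi\de\xi-x\int_0^1k\phi\de\xi\Big).
\]
These formulas have the form $\partial_\ft\wG_\ft=\Phi(\wG_\ft)$, where for every $j$ the map
$\Phi$ is smooth from $N$-tuples of $C^{j+2}$ immersions to $C^j$, and $\Phi(\Gamma_*)=0$.
The case $m=1$ follows from item 1, and the general case follows by the chain rule and
induction on $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
E.~Bierstone and P.~D. Milman.
Semianalytic and subanalytic sets.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 67:5--42, 1988.

\bibitem{BR}
L.~Bronsard and F.~Reitich.
On three-phase boundary motion and the singular limit of a vector-valued Ginzburg--Landau
equation.
\emph{Arch. Rational Mech. Anal.}, 124(4):355--379, 1993.

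\bibitem{Chaperon}
M.~Chaperon.
Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 298:293--296, 1984.

\bibitem{CS}
O.~Chodosh and F.~Schulze.
Uniqueness of asymptotically conical tangent flows.
\emph{Duke Math. J.}, 170(16):3601--3657, 2021.

\bibitem{CM}
T.~H. Colding and W.~P. Minicozzi~II.
Uniqueness of blowups and \L ojasiewicz inequalities.
\emph{Ann. of Math. (2)}, 182(1):221--285, 2015.

\bibitem{GMP}
M.~G\"o{\ss}wein, J.~Menzel, and A.~Pluda.
Existence and uniqueness of the motion by curvature of regular networks.
\emph{Interfaces Free Bound.}, 25:109--154, 2023.

\bibitem{HSS}
A.~G. Hebbar, G.~Shao, and Q.~Sun.
Immortal curve shortening flow on analytic surfaces.
2026, arXiv:2609.10197.

\bibitem{Huisken}
G.~Huisken.
Asymptotic behavior for singularities of the mean curvature flow.
\emph{J. Differential Geom.}, 31(1):285--299, 1990.

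\bibitem{Loj}
S.~\L ojasiewicz.
Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels.
In \emph{Les \'Equations aux D\'eriv\'ees Partielles (Paris, 1962)}, pages 87--89. CNRS,
Paris, 1963.

\bibitem{MNP}
C.~Mantegazza, M.~Novaga, and A.~Pluda.
Lectures on curvature flow of networks.
2019, arXiv:1905.07778.

\bibitem{MNPS}
C.~Mantegazza, M.~Novaga, A.~Pluda, and F.~Schulze.
Evolution of networks with multiple junctions.
\emph{Ast\'erisque}, 452, 2024. arXiv:1611.08254.
(``Integral estimates'' is Section~5 of the 2018 preprint and Section~4 of the 2024
preprint.)

\bibitem{MNT}
C.~Mantegazza, M.~Novaga, and V.~M. Tortorelli.
Motion by curvature of planar networks.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 3(2):235--324, 2004.

\bibitem{Milnor}
J.~Milnor.
\emph{Morse Theory}.
Annals of Mathematics Studies 51. Princeton University Press, 1963.

\bibitem{PP}
A.~Pluda and M.~Pozzetta.
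On the uniqueness of nondegenerate blowups for the motion by curvature of networks.
2022, arXiv:2204.11675.

\bibitem{PPmin}
A.~Pluda and M.~Pozzetta.
\L ojasiewicz--Simon inequalities for minimal networks: stability and convergence.
\emph{Math. Ann.}, 389(3):2729--2782, 2024.

\bibitem{Schulze}
F.~Schulze.
Uniqueness of compact tangent flows in mean curvature flow.
\emph{J. Reine Angew. Math.}, 690:163--172, 2014.

\bibitem{Simon}
L.~Simon.
Asymptotics for a class of nonlinear evolution equations, with applications to geometric
problems.
\emph{Ann. of Math. (2)}, 118(3):525--571, 1983.

\end{thebibliography}

\end{document}
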